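\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dnu}{\,\mathrm d\nu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}
\title{Kolmogorov's uniform limit theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
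Let $S=X_1+\dots+X_n$, where the $X_i$ are independent random vectors in $\R^p$ with a common,
completely arbitrary law. We couple $S$ with an infinitely divisible vector so that each
axis-aligned rectangle separates the two with probability at most
$C\min\{1,n^{-1/4}\log^{1/2}(ep)\}$. For $p\ge n^{10}$, this order is optimal among all infinitely
divisible laws and all couplings. We also show that infinitely divisible approximation of rectangle
probabilities holds uniformly in the summand law if and only if $\log p=o(\sqrt n)$. The upper
bound rests on replacing a summand by its coordinatewise quantiles, and the lower bounds on a
rigidity property of L\'evy measures.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Simultaneous inference about many parameters leads to the probability that a sum of $n$ random
vectors falls in a rectangle of $\R^p$. High-dimensional central limit theorems approximate this
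probability with an error that grows only logarithmically in $p$. They cannot do so without tail
assumptions, since heavy-tailed observations and counts of rare events need not produce nearly
Gaussian sums. In fixed dimension, such assumptions become unnecessary once the Gaussian laws are
enlarged to the infinitely divisible ones. We ask whether this assumption-free limit theory survives
when $p$ is much larger than $n$, and for which dimensions.

The Gaussian theory for independent summands is now nearly complete. It began with the work of
Chernozhukov, Chetverikov and Kato \cite{CCK2013,CCK2017}. For bounded summands and nondegenerate
covariance, Chernozhukov, Chetverikov and Koike \cite{CCK2023} found the rate
$n^{-1/2}\log^{3/2}p$ up to a factor $\log n$, which Aronow and Lopatto \cite{AL} removed. Lopes
and Masini \cite{LM} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK} then obtained nearly
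$n^{-1/2}$ rates for arbitrary covariance. These results require light tails or moments of the
largest coordinate. If each coordinate is only known to have a fixed number of moments, Gaussian
approximation can fail already when $p$ is a power of $n$ \cite{KP}.

For arbitrary summands, the starting point is Kolmogorov's uniform limit theorem \cite{Kolmogorov}:
the distance from a sum of $n$ i.i.d.\ real variables to the class of infinitely divisible laws
tends to zero, uniformly over all summand laws. After work by Prokhorov, Meshalkin, Kolmogorov,
Le~Cam and others, Arak showed that the exact rate is $n^{-2/3}$; see \cite{Arak} and the monograph
\cite{AZ}. The result closest to ours is due to Presman \cite{Presman}, who proved the bound
$C_pn^{-1/3}$ for distribution functions on $\R^p$. G\"otze and Zaitsev \cite{GZ} give related
estimates over convex polyhedra, with constants depending on the number of faces.

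The classical method splits the summand law into a central part and a part of small total mass.
This is impossible in high dimensions, where every observation may be extreme in some coordinate.
To our knowledge, no assumption-free bound with logarithmic dependence on $p$ was known. We prove
one, show that it is optimal, and determine the exact range of dimensions in which Kolmogorov's
theorem holds.

\subsection{Main results}

Let $\cR_p$ consist of all products of $p$ intervals, which may be bounded or unbounded and may or
may not contain their endpoints. For random vectors $U,V$ in $\R^p$, put
\[
 \rho(U,V)=\sup_{A\in\cR_p}|\Pp(U\in A)-\Pp(V\in A)|,\qquad
 \rho^*(U,V)=\inf\sup_{A\in\cR_p}\Pp\{\one_A(U)\ne\one_A(V)\},
\]
where the infimum is over couplings of $U$ and $V$. Clearly $\rho\le\rho^*$. When $p=1$, the
quantile coupling gives $\rho^*\le2\rho$, so both quantities extend the Kolmogorov distance, up to
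constants. Define
\[
 \psi(n,p)=\sup_S\inf_D\rho(S,D),\qquad \psi^*(n,p)=\sup_S\inf_D\rho^*(S,D),
\]
where $S$ ranges over sums of $n$ i.i.d.\ random vectors in $\R^p$ and $D$ over infinitely divisible
random vectors. Arak's theorem says that $\psi(n,1)\asymp\psi^*(n,1)\asymp n^{-2/3}$.

\begin{theorem}\label{thm:upper}
Let $n,p$ be positive integers, let $X_1,X_2,\ldots$ be i.i.d.\ random vectors in $\R^p$, and let
$N$ be an independent Poisson variable with mean $n$. There is $a\in\R^p$ such that
\[
 S=\sum_{i=1}^nX_i\qquad\text{and}\qquad D=na+\sum_{i=1}^N(X_i-a)
\]
satisfy, with an absolute constant $C$,
\[
 \sup_{A\in\cR_p}\Pp\{\one_A(S)\ne\one_A(D)\}\le C\,\frac{\log^{1/2}(ep)}{n^{1/4}}.
\]
\end{theorem}

The vector $D$ is a shifted compound Poisson vector, hence infinitely divisible. Each $a_j$ is a
winsorized mean of the $j$th marginal. No moments are required, the law may have atoms, and the
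coordinates may depend on one another in any way. By passing to a linear image, the theorem also
covers polyhedra with $p$ prescribed normal directions. Applied to an empirical distribution, it
shows that Efron's bootstrap and a suitably centered Poisson bootstrap agree to this accuracy for
every data set.

No other infinitely divisible law and no other coupling does better.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, whenever $p\ge n^{10}$,
\[
 \psi^*(n,p)\ge c\min\left\{1,\frac{\log^2(ep)}n\right\}^{1/4},\qquad
 \psi(n,p)\ge c\min\left\{1,\frac{\log^2(ep)}n\right\}^{1/3}.
\]
\end{theorem}

\begin{corollary}
For $p\ge n^{10}$, we have $\psi^*(n,p)\asymp\min\{1,n^{-1/4}\log^{1/2}(ep)\}$. For every sequence
of dimensions $p_n$,
\[
 \psi(n,p_n)\to0\quad\Longleftrightarrow\quad\psi^*(n,p_n)\to0
 \quad\Longleftrightarrow\quad\log p_n=o(\sqrt n).
\]
\end{corollary}

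Thus arbitrary sums admit infinitely divisible approximation beyond the range $\log p=o(n^{1/3})$
in which bounded sums admit Gaussian approximation. On the other hand, Arak's exponent $2/3$ fails
for both distances already in polynomial dimension. The examples have coordinates in $\{0,1\}$. We
do not determine the exact order of $\psi$, whose exponent our bounds place between $1/4$ and
$1/3$. For fixed $p$, Presman's bound on $\psi$ has the better power of $n$.

\subsection{Ideas of the proof}

Write $L=\log(ep)$. The first ingredient is a stability estimate: in a sum of $k$ independent
vectors, replacing a typical summand by a vector of its coordinatewise quantiles changes membership
in a rectangle with probability $O(\sqrt{L/k})$. We apply it to blocks of about $\sqrt n$
observations. The centering $a$ makes zero a central quantile of every such block, so that a block
can be added or deleted at cost $\sqrt L\,n^{-1/4}$. Since $|N-n|$ is of order $\sqrt n$, this
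proves Theorem~\ref{thm:upper}; see Section~\ref{sec:stability}.

For the lower bounds, we throw $n$ points into about $n$ cells. We record the counts of the cells,
of $e^{cL}$ nearly disjoint sets of $R$ cells, and of dyadic pieces of these sets. An approximating
law then faces two incompatible demands. The extreme counts are visible to rectangles at resolution
$\sqrt{R/L}$. If the error is much smaller than $\sqrt{L/R}$, we show that the L\'evy measure must
reproduce the arithmetic of the counts. Its jumps are essentially nonnegative integers, and a
positive proportion of the jumps of the large sets come from one common source of intensity $O(n)$.

The number of jumps from that source is Poisson, whereas the number of points is fixed. Its
fluctuation moves the large counts together by about $R/\sqrt n$, which is a fraction
$\sqrt{LR/n}$ of the resolution. The distance $\rho^*$ detects this movement at first order, and
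$\rho$ at second order. Balancing $\sqrt{L/R}$ against $\sqrt{LR/n}$ and against $LR/n$ gives the
two exponents in Theorem~\ref{thm:lower}. The example is constructed in Section~\ref{sec:counts},
and the L\'evy measure is analyzed in Section~\ref{sec:rigidity}. The stability estimate is needed
there again, now applied to the unknown infinitely divisible law.

\section{Rectangle stability by quantile replacement}\label{sec:stability}

From now on $L=\log(ep)$, and $c,C$ denote positive absolute constants whose values may vary. We
write $y^+$ and $y^-$ for the positive and negative parts of $y$.

\begin{lemma}\label{lem:replace}
Let $S=\xi_0+\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent random vectors in $\R^p$. Let
$\tau\in(0,1/2]$ and $\mu_1,\ldots,\mu_k\in\R^p$ satisfy
\[
 \Pp(\xi_{ij}\ge\mu_{ij})\ge\tau,\qquad \Pp(\xi_{ij}\le\mu_{ij})\ge\tau
\]
for all $1\le i\le k$ and $1\le j\le p$. Then, for every $A\in\cR_p$,
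\begin{equation}\label{eq:replace}
 \sum_{i=1}^k\Pp\{\one_A(S)\ne\one_A(S-\xi_i+\mu_i)\}\le\frac2\tau\sqrt{kL}.
\end{equation}
\end{lemma}

\begin{proof}
Replace every vector $x$ by $(x,-x)$. The hypotheses are preserved, and $A$ becomes a product of
$2p$ intervals $A_j$ that are unbounded below. Set
\[
 \overline\mu_{ij}=\sup\{t:\Pp(\xi_{ij}\ge t)\ge\tau\},\qquad
 \underline\mu_{ij}=\inf\{t:\Pp(\xi_{ij}\le t)\ge\tau\}.
\]
Then $\underline\mu_i\le\mu_i\le\overline\mu_i$ coordinatewise. Since $\one_A$ is nonincreasing, the
$i$th event in \eqref{eq:replace} implies the same event with $\overline\mu_i$ or with
$\underline\mu_i$ in place of $\mu_i$. It therefore suffices to prove half of the bound in each of
the cases $\mu=\overline\mu$ and $\mu=\underline\mu$.

Put $\pi=\tau$ in the first case and $\pi=1-\tau$ in the second. Then
$\Pp(\xi_{ij}>\mu_{ij})\le\pi\le\Pp(\xi_{ij}\ge\mu_{ij})$. Breaking ties with independent auxiliary
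randomness, we obtain indicators $I_{ij}$ of mean $\pi$ such that
\[
 \one\{\xi_{ij}>\mu_{ij}\}\le I_{ij}\le\one\{\xi_{ij}\ge\mu_{ij}\}.
\]
Let $\sigma_{ij}=I_{ij}-\pi$ and $\sigma_{i\infty}=0$. Let $J$ be the first index $j$ with
$S_j\notin A_j$, with $J=\infty$ if there is none. Define $J_i$ in the same way from
$S-\xi_i+\mu_i$.

If $J<J_i$, then $\xi_{iJ}>\mu_{iJ}$, so $\sigma_{iJ}$ takes the largest possible value $1-\pi$. If
$J_i<J$, then $\xi_{iJ_i}<\mu_{iJ_i}$, so $\sigma_{iJ_i}$ takes the smallest possible value $-\pi$.
Thus $\sigma_{iJ}-\sigma_{iJ_i}$ is always nonnegative. It is at least $\tau$ when exactly one of
$J,J_i$ is infinite, which is the $i$th event in \eqref{eq:replace}. Moreover,
$\E\sigma_{iJ_i}=0$, because $J_i$ is independent of $(\sigma_{ij})_j$. Hence
\[
 \tau\sum_{i=1}^k\Pp\{\one_A(S)\ne\one_A(S-\xi_i+\mu_i)\}
 \le\E\max_{j\in\{1,\ldots,2p,\infty\}}\sum_{i=1}^k\sigma_{ij}
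 \le\sqrt{\frac{k\log(2p+1)}2}\le\sqrt{kL},
\]
by Hoeffding's lemma and the maximal inequality for sub-Gaussian variables.
\end{proof}

\begin{remark}
The proof adapts Kane's argument for the average sensitivity of an intersection of halfspaces
\cite{Kane}. Aronow and Lopatto \cite[Lemma 2.1]{AL} used Kane's noise-sensitivity bound to control
the boundary layer of a rectangle for bounded summands. Lemma~\ref{lem:replace} replaces a summand
by a deterministic vector instead of an independent copy. This is what allows us to change the
number of summands.
\end{remark}

We next choose the centering. Truncated means play the same role in the classical theory \cite{AZ}.

\begin{lemma}\label{lem:center}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ real random variables, and let $b\ge2$ be an integer. There is
$a\in\R$ such that, for every integer $m\in[b,2b]$,
\[
 \Pp(Y_1+\dots+Y_m\ge ma)\ge2^{-8},\qquad\Pp(Y_1+\dots+Y_m\le ma)\ge2^{-8}.
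\]
\end{lemma}

\begin{proof}
Let $l=\inf\{t:\Pp(Y_1\le t)\ge1/b\}$ and $u=\sup\{t:\Pp(Y_1\ge t)\ge1/b\}$. Then $l\le u$. Let
$\widetilde Y_i$ be the point of $[l,u]$ nearest to $Y_i$, and set $a=\E\widetilde Y_1$ and
$v=\Var\widetilde Y_1$. Each endpoint is taken with probability at least $1/b$, so
$(\widetilde Y_i-a)^2\le bv$. For $T=\sum_{i\le m}(\widetilde Y_i-a)$, it follows that
\[
 \E T^2=mv,\qquad \E T^4\le3m^2v^2+mbv^2\le4m^2v^2.
\]
H\"older's inequality gives $\E T^+=\frac12\E|T|\ge\frac14\sqrt{mv}$. By Cauchy--Schwarz,
$\Pp(T\ge0)\ge1/16$, and this is also true when $v=0$.

The event $\{\min_{i\le m}Y_i\ge l\}$ has probability at least $(1-1/b)^{2b}\ge1/16$. Both this
event and $\{T\ge0\}$ are increasing in the $Y_i$, so by Harris's inequality their intersection has
probability at least $2^{-8}$. On the intersection, $\sum_{i\le m}(Y_i-a)\ge T\ge0$. The second
inequality follows by reflection.
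\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $n\ge100$. Let $b=\lceil\sqrt n\rceil$, choose each coordinate of $a$ by
Lemma~\ref{lem:center}, and put $T_k=\sum_{i\le k}(X_i-a)$. Fix $A\in\cR_p$ and write
\[
 d(k,k')=\Pp\{\one_A(T_k)\ne\one_A(T_{k'})\}.
\]
This function satisfies the triangle inequality.

Let $k\ge n/2$ and $b\le m\le2b$. Divide the last $m\lfloor k/m\rfloor$ summands of $T_k$ into
$\lfloor k/m\rfloor\ge c\sqrt n$ blocks of length $m$. Apply Lemma~\ref{lem:replace} to the block
sums, with $\mu_i=0$ and $\tau=2^{-8}$. All terms in \eqref{eq:replace} are equal, so
\[
 d(k,k-m)\le C\sqrt L\,n^{-1/4}.
\]
For $0\le j\le b$, we may compare both $k$ and $k+j$ with $k-b$, which bounds $d(k,k+j)$ by twice
this quantity. Moving in steps of length at most $b$ now gives
\[
 d(n,k)\le C\bigl(1+|k-n|/b\bigr)\sqrt L\,n^{-1/4},\qquad k\ge n/2.
\]
Average over $k=N$, using $\E|N-n|\le b$ and $\Pp(N<n/2)\le4/n$. Since $S=na+T_n$, $D=na+T_N$, and
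$\cR_p$ is invariant under translations, the theorem follows.
\end{proof}

\section{Exponential averages of empirical counts}\label{sec:counts}

In this section and the next, we work along a sequence with $n\to\infty$, and $n$ is taken large.
The parameters are the dimension $p$, a power of two $R$, and a number $\theta>0$, subject to
\begin{equation}\label{eq:regime}
 p\ge n^{10},\qquad 2\sqrt n\le R\le4n^{2/3},\qquad LR=o(n),\qquad R^{-1}\le\theta^2=o(L/R).
\end{equation}
Put $\eta=\theta R/\sqrt n$. These conditions imply $L\to\infty$, $L=o(R)$, $\theta\to0$,
$\eta\to0$, and $\eta^2\ge n^{-1/2}$.

Let $Q$ and $r$ be the powers of two with $n\le RQ<2n$ and $L/256<r\le L/128$, and let
$d=\lfloor\log p/\log n\rfloor-2$. Then $n^{3/10}\le Q\le R$, $8\le d\le R$, and $L\le2d\log n$. In
particular,
\begin{equation}\label{eq:depth}
 Q^{-(d-1)}\le e^{-L/8}.
\end{equation}
Write $[R]=\{1,\ldots,R\}$. The elements of $\Omega=[R]\times[Q]$ are called \emph{cells}, and we
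set $\lambda=n/(RQ)\in(1/2,1]$.

We use the polynomial construction of $d$-wise independent variables \cite{Joffe}. Identify $[R]$
with the field of order $R$, and fix a map $[R]\to[Q]$ whose fibers have equal size. Composing this
map with each polynomial of degree less than $d$ gives a list $\cH$ of $R^d$ functions
$f:[R]\to[Q]$. For $f$ uniform on $\cH$, the values at any $d$ distinct points are independent and
uniform. For a cell $\omega=(i,y)$, let $\cH_\omega=\{f\in\cH:f(i)=y\}$. The symbol $\avg$ denotes a
uniform average, taken over $\cH$ unless indicated otherwise.

For $f\in\cH$ and a dyadic interval $I\subseteq[R]$ with $|I|\ge r$, call
\[
 B_{f,I}=\{(i,f(i)):i\in I\}
\]
a \emph{node} of $f$. The nodes of $f$ form a binary tree. Its root is the graph
$\Gamma_f=B_{f,[R]}$, and its \emph{leaves} are the nodes of size $r$.

Let $U_1,\ldots,U_n$ be independent and uniform on $\Omega$, and put $S_B=\#\{i:U_i\in B\}$ for
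$B\subseteq\Omega$. Our example is the vector $S$ of the counts of all cells and all nodes. It is a
sum of $n$ i.i.d.\ vectors with entries in $\{0,1\}$. It has at most $n^{d+2}\le p$ coordinates, and
we fill the remaining ones with zeros. Coordinates of a point $x\in\R^p$ are written $x_\omega$ and
$x_B$ accordingly.

For $B\subseteq\Omega$, define the monotone function
\[
 g_B(y)=\frac{(1+\beta)^y}{\E(1+\beta)^{S_B}}\quad\text{if }\beta\in(0,1],\qquad
 g_B(y)=\frac{\one\{y\le0\}}{\Pp(S_B=0)}\quad\text{if }\beta=-1.
\]
Given $\cF\subseteq\cH$ and sets $B_f\subseteq\Gamma_f$, consider
\begin{equation}\label{eq:Z}
 Z(x)=\avg_{f\in\cF}g_{B_f}(x_{B_f}).
\end{equation}
This is a function on $\R^p$ when the $B_f$ are nodes. The variable $Z(S)$ makes sense for
arbitrary $B_f$, and $\E Z(S)=1$.

\begin{lemma}\label{lem:variance}
Fix $\delta>0$. The following estimates are uniform over all admissible choices.
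\begin{enumerate}
\item[(a)] Suppose $\beta^2|B_f|\le L/128$ for all $f\in\cF$. Suppose also that either
$|\cF|\ge\delta|\cH|$, or there is a cell $\omega$, lying in none of the $B_f$, with
$\cF\subseteq\cH_\omega$ and $|\cF|\ge\delta|\cH_\omega|$. Then $\Var Z(S)=o(1)$.
\item[(b)] If $|\cF|\ge\delta|\cH|$, $B_f=\Gamma_f$, and $\beta=e^\theta-1$, then
$\Var Z(S)=o(\eta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every permitted $\beta$, the variable $g_B(S_B)$ is proportional to
$\prod_i(1+\beta\one_B(U_i))$. With $\alpha_B=|B|/|\Omega|$, independence gives
\begin{equation}\label{eq:pair}
 \E\,g_B(S_B)g_{B'}(S_{B'})
 =\left(1+\frac{\beta^2(\alpha_{B\cap B'}-\alpha_B\alpha_{B'})}
 {(1+\beta\alpha_B)(1+\beta\alpha_{B'})}\right)^n.
\end{equation}
We also need a bound on overlaps. Let $B\subseteq\Gamma_f$ and $\kappa\ge0$ satisfy
$\kappa|B|\le L/16$. A subset $J\subseteq B$ lies in $\Gamma_{f'}$ for a proportion at most
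$Q^{-|J|}+Q^{-(d-1)}$ of the functions $f'$. Expanding over $J$ and using \eqref{eq:depth}, we get
\begin{equation}\label{eq:overlap}
 \avg_{f'}(1+\kappa)^{|B\cap\Gamma_{f'}|}\le e^{\kappa|B|/Q}+e^{-L/16}.
\end{equation}
The same holds for the average over $\cH_\omega$ when $\omega\in\Gamma_f\setminus B$.

For (a), note that $\alpha_{B_f}\le1/Q$. The right side of \eqref{eq:pair} is then at most
$(1+\kappa)^{|B\cap B'|}$, where $\kappa=e^{2\beta^2}-1\le7\beta^2$. Hence \eqref{eq:overlap} gives
\[
 \Var Z(S)\le\delta^{-1}\bigl(e^{L/Q}-1+e^{-L/16}\bigr)=o(1),
\]
because $L/Q\le LR/n\to0$.

For (b), let $\gamma=\lambda\beta^2/(1+\beta/Q)^2=O(\theta^2)$,
$y_{ff'}=\gamma(|\Gamma_f\cap\Gamma_{f'}|-R/Q)$, and $t_f=\one\{f\in\cF\}$. The right side of
\eqref{eq:pair} is at most $e^{y_{ff'}}$. Since $e^y-1-y\ge0$ and $\avg_{f,f'}y_{ff'}=0$,
\[
 \delta^2\Var Z(S)\le\avg_{f,f'}t_ft_{f'}y_{ff'}+\avg_{f,f'}\bigl(e^{y_{ff'}}-1\bigr).
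\]
By \eqref{eq:overlap}, the second term is at most
\[
 \exp\bigl((e^\gamma-1-\gamma)R/Q\bigr)-1+e^{-L/16}\le C\theta^2\eta^2+n^{-5/8}=o(\eta^2).
\]
Regarding $f$ as uniform on $\cH$, the first term equals
\[
 \gamma\sum_{\omega\in\Omega}
 \Bigl(\avg_ft_f\bigl(\one\{\omega\in\Gamma_f\}-Q^{-1}\bigr)\Bigr)^2
 =\frac\gamma Q\sum_{i=1}^R\Var\E\bigl(t_f\mid f(i)\bigr).
\]
The $f(i)$ are pairwise independent, so the last sum is at most $\Var t_f\le1$ by Bessel's
inequality. Finally, $\gamma/Q=O(\eta^2/R)$.
\end{proof}

These averages can be tested by rectangles.

\begin{corollary}\label{cor:transfer}
Suppose that the $B_f$ in \eqref{eq:Z} are nodes. For every random vector $Y$ in $\R^p$,
\begin{align}
 \E\bigl(e^{-Z(Y)}-e^{-1}\bigr)^2&\le2\rho(Y,S)+\Var Z(S),\label{eq:weak}\\
 \E\bigl|e^{-Z(Y)}-e^{-1}\bigr|&\le\rho^*(Y,S)+\sqrt{\Var Z(S)}.\label{eq:strong}
\end{align}
\end{corollary}

\begin{proof}
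Let $h_f$ be nonnegative monotone functions, and let $\zeta_f$ be independent standard exponential
variables. Then
\begin{equation}\label{eq:mixture}
 \exp\Bigl(-\sum_fh_f(x_{B_f})\Bigr)=\Pp\{h_f(x_{B_f})\le\zeta_f\text{ for all }f\}.
\end{equation}
As a function of $x$, this is an average of indicators of rectangles. In particular, so are
$e^{-Z}$ and $e^{-2Z}$. Expanding the square in \eqref{eq:weak}, we may therefore replace $Y$ by $S$
at cost at most $2\rho(Y,S)$. In \eqref{eq:strong} we may do so at cost $\rho^*(Y,S)$, by the
triangle inequality under a nearly optimal coupling. It remains to use
$|e^{-z}-e^{-1}|\le|z-1|$ for $z\ge0$.
\end{proof}

\section{Rigidity of the L\'evy measure}\label{sec:rigidity}

We retain the setting of Section~\ref{sec:counts}. Recall that if $D$ is infinitely divisible with
L\'evy measure $\nu$ and $\nu(E)<\infty$, then $D$ is the sum of two independent vectors. One is
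compound Poisson with intensity $\nu|_E$, and the other is infinitely divisible with L\'evy measure
$\nu|_{E^c}$. See \cite{Sato} for this and for the L\'evy--Khintchine formula.

\begin{lemma}\label{lem:rigidity}
Let $D$ be infinitely divisible with L\'evy measure $\nu$, and suppose that
$\eps=\rho(S,D)=o(\theta)$. There are a set $E\subseteq\R^p$ with $\nu(E)\le2n$ and a family
$\cF\subseteq\cH$ with $|\cF|\ge c|\cH|$ such that, uniformly over $f\in\cF$,
\begin{equation}\label{eq:rigidity}
 \nu\{x\in E:x_{\Gamma_f}\ge1\}\ge cR,\qquad
 \int\min\{x_{\Gamma_f}^-,\sqrt R\}\dnu=o(R).
\end{equation}
\end{lemma}

Before proving the lemma, we record the consequence that contradicts Lemma~\ref{lem:variance}(b).

\begin{corollary}\label{cor:fluctuation}
Under the assumptions of Lemma~\ref{lem:rigidity}, define $Z$ by \eqref{eq:Z} with this family
$\cF$, with $B_f=\Gamma_f$, and with $\beta=e^\theta-1$. Then $(Z(D)-1)/\eta$ does not converge to
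zero in probability.
\end{corollary}

\begin{proof}
Let $\Delta$ be compound Poisson with intensity $n^{-1/2}\nu|_E$, independent of $D$. Passing from
$D$ to $D+\Delta$ multiplies the mean number of jumps in $E$ by $1+n^{-1/2}$. The likelihood ratio
of the two Poisson counts has second moment $e^{\nu(E)/n}\le e^2$. Hence, for every Borel set $G$,
\begin{equation}\label{eq:contiguous}
 \Pp(D+\Delta\in G)\le e\,\Pp(D\in G)^{1/2}.
\end{equation}

Put $T=R/\sqrt n\ge2$, so that $\theta T=\eta\le1$. Let $N_f$ count the jumps $x$ of $\Delta$ with
$x_{\Gamma_f}\ge1$, and let $V_f$ be the sum of $\min\{x_{\Gamma_f}^-,1/\theta\}$ over all jumps of
$\Delta$. Then
\begin{equation}\label{eq:gain}
 \exp(\theta\Delta_{\Gamma_f})-1\ge\theta\bigl(\min\{N_f,T\}-2V_f\bigr).
\end{equation}
Indeed, if some jump has $x_{\Gamma_f}<-1/\theta$, the right side is at most $-1$. Otherwise
$\Delta_{\Gamma_f}\ge N_f-V_f$.

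By \eqref{eq:rigidity}, $N_f$ is Poisson with mean at least $cT$, so $\E\min\{N_f,T\}\ge cT$. Also
$\E V_f=o(T)$, because $1/\theta\le\sqrt R$. The ratio $Z(D+\Delta)/Z(D)$ is a weighted average of
the variables $\exp(\theta\Delta_{\Gamma_f})$, with weights that depend only on $D$. Given $D$, the
weighted average of $\min\{N_f,T\}$ lies in $[0,T]$ and has mean at least $cT$. It therefore exceeds
$cT/2$ with probability at least $c/2$. The weighted average of the $V_f$ is $o_\Pp(T)$. Thus
\eqref{eq:gain} gives
\[
 \Pp\{Z(D+\Delta)\ge(1+c\eta)Z(D)\}\ge c.
\]
If $Z(D)=1+o_\Pp(\eta)$, then \eqref{eq:contiguous} gives $Z(D+\Delta)=1+o_\Pp(\eta)$ as well, which
contradicts this bound.
\end{proof}

The proof of Lemma~\ref{lem:rigidity} uses three standard scalar facts. For a real infinitely
divisible variable $Y$ with Gaussian variance $v$ and L\'evy measure $\Pi$, put
$\iota(Y)=\Pi(\R\setminus\Z)$ if $v=0$, and $\iota(Y)=\infty$ otherwise.

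\begin{lemma}\label{lem:scalar}
With this notation, the following statements hold.
\begin{enumerate}
\item[(a)] If $\Pp(|Y-y|\le h)\ge7/8$ for some $y\in\R$ and $h>0$, then
$v+\int\min\{x^2,h^2\}\,\mathrm d\Pi\le Ch^2$. Moreover, for $0<t\le h$, a variable distributed as
the $k$th convolution root of $Y$ differs from its median by more than $t$ with probability at most
$Ch^2/(kt^2)$.
\item[(b)] For every $y\in\R$, we have $\Pp(Y\notin y+\Z)\ge\min\{1,\iota(Y)\}/4$.
\item[(c)] If $Y$ is within $o(1)$ of the Poisson law with mean $\lambda\le1$ in total variation,
then $Y$ is compound Poisson without drift, $\Pi(\{1\})=\lambda+o(1)$, and
$\Pi(\R\setminus\{0,1\})=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $Y$, so that
\begin{equation}\label{eq:LK}
 -\log|\varphi(s)|=\frac{vs^2}2+\int(1-\cos sx)\,\mathrm d\Pi.
\end{equation}
In (a), $|\varphi(s)|\ge1/2$ for $|s|\le1/(2h)$. Averaging \eqref{eq:LK} over this interval gives the
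first claim. For the second, symmetrize the root, discard the event that it has a jump larger than
$t$ in absolute value, and apply Chebyshev's inequality.

For (b), suppose $\delta=\Pp(Y\notin y+\Z)\le1/4$. Then $|\varphi(2\pi j)|\ge1-2\delta$ for all
integers $j$, so \eqref{eq:LK} is at most $4\delta$ at these points. This forces $v=0$. Ces\`aro
averaging in $j$ and Fatou's lemma give $\Pi(\R\setminus\Z)\le4\delta$.

In (c), the Poisson characteristic function has modulus at least $e^{-2}$. The continuous logarithm
of $\varphi$ is therefore $\lambda(e^{is}-1)+o(1)$, uniformly on $\R$. Boundedness of its real part
gives $v=0$ and $\Pi(\R\setminus\{0\})<\infty$, and boundedness of its imaginary part then excludes a
drift. Its mean values against $1$ and $e^{-is}$ over long intervals are $-\Pi(\R\setminus\{0\})$ and
$\Pi(\{1\})$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigidity}]
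Every node $B$ has $\Var S_B\le|B|$. By Chebyshev's inequality, Lemma~\ref{lem:scalar}(a) applies to
$D_B$ with any $h\ge4\sqrt{|B|}$. In particular,
\begin{equation}\label{eq:second}
 \int\min\{x_B^2,|B|\}\dnu\le C|B|,\qquad
 \nu\{|x_B|\ge1\}\le C|B|,\qquad \nu\{|x_B|>\sqrt{|B|}\}\le C.
\end{equation}

Let $k=\lceil KL\rceil$, where $K$ is a large absolute constant. Write $D$ as a sum of $k$
independent convolution roots. Let $\xi$ be the last of them minus a vector of its coordinatewise
medians, and put $Y=D-\xi$. Then $Y$ and $\xi$ are independent, and Lemma~\ref{lem:replace} gives
$\rho(Y,S)\le4K^{-1/2}+\eps$. For $K$ large, \eqref{eq:weak} shows that every average $Z$ that is
formed from nodes and covered by Lemma~\ref{lem:variance}(a) satisfies
\begin{equation}\label{eq:typical}
 Z(D)=1+o_\Pp(1),\qquad \Pp\{Z(Y)\ge1/2\}\ge1/2.
\end{equation}
The rest of the proof has four steps.

\medskip
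\emph{Step 1: The jumps are essentially integers.}
We claim that, for all but a proportion $o(1)$ of the functions $f$,
\begin{equation}\label{eq:integer}
 \max\{\iota(D_B):B\text{ a node of }f\}=o(L).
\end{equation}
Otherwise there is $\delta>0$ such that, along a subsequence, each $f$ in a family $\cF$ with
$|\cF|\ge\delta|\cH|$ has a node $B_f$ with $\iota(D_{B_f})\ge\delta L$. Form $Z$ from these nodes
with $\beta=e^\theta-1$. This is covered by Lemma~\ref{lem:variance}(a), since $\theta^2R=o(L)$. Set
\[
 W=\avg_{f\in\cF}g_{B_f}(D_{B_f})\,\one\{D_{B_f}\notin\Z\}.
\]

Let $\overline Z$ and $\underline Z$ be obtained from $Z$ by rounding every coordinate of the
argument up and down, respectively. They agree at $S$, so \eqref{eq:mixture} gives
\[
 \E\bigl(e^{-\underline Z(D)}-e^{-\overline Z(D)}\bigr)\le2\eps.
\]
We have $\overline Z(D)\le e^\theta Z(D)=1+o_\Pp(1)$ and
$\overline Z(D)-\underline Z(D)\ge(1-e^{-\theta})W$. Since $\eps=o(\theta)$, it follows that
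$W=o_\Pp(1)$.

On the other hand, Lemma~\ref{lem:scalar}(b), applied to $\xi_{B_f}$, shows that
$\Pp(D_{B_f}\notin\Z\mid Y)\ge\min\{1,\delta L/k\}/4$. Lemma~\ref{lem:scalar}(a) with $h=4\sqrt R$
gives $\Pp(|\xi_{B_f}|>1/\theta)\le C\theta^2R/k=o(1)$. Hence, given $Y$, the variable
\[
 W'=\avg_{f\in\cF}g_{B_f}(Y_{B_f})\,\one\{D_{B_f}\notin\Z,\ |\xi_{B_f}|\le1/\theta\}
\]
lies in $[0,Z(Y)]$ and has mean at least $c_\delta Z(Y)$, where $c_\delta>0$ depends only on
$\delta$. By \eqref{eq:typical}, $\Pp(W'\ge c_\delta/4)\ge c_\delta/4$. Since $W\ge W'/e$, this is a
contradiction.

\medskip
\emph{Step 2: The jumps of the leaves are essentially nonnegative.}
We claim that, for all but a proportion $o(1)$ of the functions $f$,
\begin{equation}\label{eq:nonnegative}
 \max\bigl\{\nu\{x_B<0\}:B\text{ a leaf of }f\bigr\}=o(L).
\end{equation}
Otherwise, along a subsequence, there is a family $\cF$ with $|\cF|\ge\delta|\cH|$ whose members
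satisfy \eqref{eq:integer} and have a leaf $B_f$ with $\nu\{x_{B_f}<0\}\ge\delta L$.

By \eqref{eq:second} and \eqref{eq:integer}, $D_{B_f}$ has no Gaussian part and
$\nu\{x_{B_f}\ne0\}\le CL\le k/2$, provided that $K$ is large. Its $k$th root has no jumps with
probability at least $e^{-1/2}>1/2$, so the median of the root is its drift. Thus $\xi_{B_f}$ is the
sum of its jumps. Considering the event that there is exactly one, we get
$\Pp(\xi_{B_f}<0)\ge e^{-1/2}\delta L/k$.

Apply \eqref{eq:typical} with $\beta=-1$. With probability at least $1/2$, some $f\in\cF$ has
$Y_{B_f}\le0$. By the independence of $Y$ and $\xi$, the vector $D$ then has a negative coordinate
with probability bounded away from zero. But that probability is at most $\eps$, because
$S\in[0,\infty)^p$. This proves \eqref{eq:nonnegative}.

\medskip
\emph{Step 3: The leaves share jumps with the cells.}
Each $S_\omega$ is binomial with parameters $n$ and $\lambda/n$, and the point probabilities of
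$D_\omega$ and $S_\omega$ differ by at most $\eps$. Hence Lemma~\ref{lem:scalar}(c) applies to
$D_\omega$, uniformly in $\omega$. Put
\[
 E_\omega=\{x:x_\omega=1\},\qquad E=\bigcup_{\omega\in\Omega}E_\omega.
\]
Then $\nu(E_\omega)=\lambda+o(1)$ and $\nu(E)\le2n$. Fix a dyadic interval $I$ of length $r$, and
write $B_f=B_{f,I}$. We will show that
\begin{equation}\label{eq:shared}
 \avg_f\nu\{x\in E:x_{B_f}\ge1\}\ge r/100.
\end{equation}

Let $\omega\in I\times[Q]$, and let $D^\omega$ be $D$ with its jumps in $E_\omega$ removed. Its
coordinate $\omega$ vanishes with probability $1-o(1)$. Considering the cases of no jump and of one
jump in $E_\omega$, we find that every Borel set $G$ satisfies
\begin{equation}\label{eq:onejump}
 \Pp(D^\omega\in G)+\int_{E_\omega}\Pp(D^\omega+x\in G)\dnu(x)\le e^2\,\Pp(D\in G).
\end{equation}
We draw two conclusions, both uniform in $\omega$.

First, fix $\delta>0$. Suppose that $x\in E_\omega$ and that the family
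$\cF_x=\{f\in\cH_\omega:x_{B_f}<1\}$ has at least $\delta|\cH_\omega|$ members. Apply
Lemma~\ref{lem:variance}(a) with $\beta=-1$ to the sets $B_f\setminus\{\omega\}$, $f\in\cF_x$. With
probability $1-o(1)$, one of these sets contains no sample point. The rectangle
\[
 \{y:y_\omega=0,\ y_{B_f}>0\text{ for all }f\in\cF_x\}
\]
therefore has probability $o(1)$ for $S$, hence for $D$, and hence for $D^\omega$. It follows that,
with probability $1-o(1)$, the vector $D^\omega+x$ lies in
\[
 G=\{y:y_\omega=1\}\setminus\{y:y_\omega=1,\ y_{B_f}\ge1\text{ for all }f\in\cH_\omega\}.
\]
The set $G$ does not depend on $x$ and never contains $S$, so $\Pp(D\in G)\le2\eps$. By
\eqref{eq:onejump}, the points $x$ under consideration have measure $o(1)$. Since $\delta$ was
arbitrary,
\begin{equation}\label{eq:cover}
 \avg_{f\in\cH_\omega}\nu\{x\in E_\omega:x_{B_f}<1\}=o(1).
\end{equation}

Second, call $x$ \emph{wide} if $x_{B_f}\ge1$ for at least three quarters of all $f\in\cH$. Take
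$\beta=1$. Let $Z$ be the average \eqref{eq:Z} over $\cH$, and for wide $x$ let $Z_x$ be the average
over those $f$ with $x_{B_f}\ge1$. By \eqref{eq:typical} and \eqref{eq:onejump},
\[
 Z(D^\omega+x)\ge\tfrac32Z_x(D^\omega)=\tfrac32+o_\Pp(1),
\]
uniformly over wide $x$. Since $Z(D)=1+o_\Pp(1)$, another application of \eqref{eq:onejump} gives
\begin{equation}\label{eq:wide}
 \nu\{x\in E_\omega:x\text{ is wide}\}=o(1).
\end{equation}

Now let $h_f(x)$ be the number of cells $\omega\in B_f$ with $x_\omega=1$, and put
$\bar h=\avg_fh_f$. Summing over the $rQ$ cells of $I\times[Q]$ and dividing by $Q$, we obtain from
\eqref{eq:cover} and \eqref{eq:wide} that
\begin{equation}\label{eq:hits}
 \int\bar h\dnu=(\lambda+o(1))r,\qquad
 \int\avg_fh_f\one\{x_{B_f}<1\}\dnu=o(r),\qquad
 \int_{\{x\text{ wide}\}}\bar h\dnu=o(r).
\end{equation}
For fixed $x$, pairwise independence gives $\avg_f(h_f-\bar h)^2\le\bar h$. If $\bar h\ge32$, then
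$h_f\ge\bar h/2$ for at least seven eighths of the functions $f$. If in addition $x$ is not wide, it
follows that $\avg_fh_f\one\{x_{B_f}<1\}\ge\bar h/16$. Thus \eqref{eq:hits} gives
$\int\bar h\one\{\bar h\ge32\}\dnu=o(r)$. If $\bar h<32$, Cauchy--Schwarz gives
$\avg_f\one\{h_f\ge1\}\ge\bar h/(1+\bar h)\ge\bar h/33$. Consequently,
\[
 \avg_f\nu\{h_f\ge1,\ x_{B_f}\ge1\}\ge\frac{\lambda r}{33}-o(r),
\]
which proves \eqref{eq:shared}.

Sum \eqref{eq:shared} over the $R/r$ intervals $I$. For each $f$, the resulting sum is at most $CR$
by \eqref{eq:second}. A proportion at least $c$ of the functions $f$ therefore satisfy
\begin{equation}\label{eq:leaves}
 \sum_{B\text{ a leaf of }f}\nu\{x\in E:x_B\ge1\}\ge R/200.
\end{equation}
Let $\cF$ consist of the functions that satisfy \eqref{eq:integer}, \eqref{eq:nonnegative} and
\eqref{eq:leaves}.

\medskip
\emph{Step 4: From the leaves to the root.}
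Fix $f\in\cF$. Let $B$ be a node of $f$ of size $m$ with children $B'$ and $B''$, and put
\[
 z(x)=x_B-x_{B'}-x_{B''},\qquad h=\eps^{1/6}\sqrt m.
\]
Here $\eps>0$, since a bounded nonconstant vector is not infinitely divisible.

Consider the square of half-side $\eps^{-1/6}\sqrt m$ centered at the mean of $(S_{B'},S_{B''})$.
Cover it by $O(\eps^{-2/3})$ disjoint squares $J'\times J''$ of side $h$. Since $z(S)=0$, the
disjoint rectangles
\[
 \{x:x_{B'}\in J',\ x_{B''}\in J'',\ x_B\in J'+J''\}
\]
contain $S$ with total probability at least $1-2\eps^{1/3}$. They contain $D$ with total probability
at least $1-C\eps^{1/3}$, and $|z|\le2h$ on each of them. Lemma~\ref{lem:scalar}(a), applied to
$z(D)$, gives $\int\min\{z^2,h^2\}\dnu\le Ch^2$. Also $\nu\{0<|z|<1\}=o(L)$ by \eqref{eq:integer}.
Treating the ranges $|z|<1$, $1\le|z|\le h$ and $|z|>h$ separately, we get
\[
 \int\min\{|z|,3\sqrt m\}\dnu\le o(L)+C\eps^{1/3}m+C\sqrt m.
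\]

For every node $B$, put $\widetilde x_B=x_B\one\{|x_B|\le\sqrt{|B|}\}$. The quantity
$\widetilde x_B-\widetilde x_{B'}-\widetilde x_{B''}$ is bounded in absolute value by $3\sqrt m$. By
\eqref{eq:second}, it equals $z$ outside a set of measure at most $C$. Its $L^1(\nu)$ norm therefore
obeys the preceding bound. Summing over the fewer than $R/r$ internal nodes gives
\begin{equation}\label{eq:tree}
 \int\Bigl|\widetilde x_{\Gamma_f}-\sum_{B\text{ a leaf of }f}\widetilde x_B\Bigr|\dnu
 \le\frac Rr\,o(L)+C\eps^{1/3}R\log\frac Rr+\frac{CR}{\sqrt r}=o(R).
\end{equation}
For the last equality we used $r\asymp L\to\infty$ and $\eps\le\sqrt{L/R}\to0$.

For a leaf $B$, Cauchy--Schwarz with \eqref{eq:second} and \eqref{eq:nonnegative} gives
$\int\widetilde x_B^-\dnu=o(r)$. Hence $\int\widetilde x_{\Gamma_f}^-\dnu=o(R)$ by \eqref{eq:tree}.
Jumps with $|x_{\Gamma_f}|>\sqrt R$ have measure at most $C$, so the second estimate in
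\eqref{eq:rigidity} follows.

In the same way, \eqref{eq:second}, \eqref{eq:leaves} and \eqref{eq:tree} give
$\int_E\widetilde x_{\Gamma_f}\dnu\ge R/200-o(R)$. Jumps with $0<x_{\Gamma_f}<1$ contribute $o(L)$
to this integral, by \eqref{eq:integer}. Therefore
\[
 cR\le\int_{E\cap\{x_{\Gamma_f}\ge1\}}\widetilde x_{\Gamma_f}\dnu
 \le\bigl(CR\,\nu\{x\in E:x_{\Gamma_f}\ge1\}\bigr)^{1/2},
\]
which is the first estimate in \eqref{eq:rigidity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that one of the two bounds fails. Then there is a sequence of pairs $(n,p)$ with
$p\ge n^{10}$ along which the ratio of its left side to its right side, with $c=1$, tends to zero.

Both $\psi$ and $\psi^*$ are nondecreasing in $p$, since marginals of infinitely divisible laws are
infinitely divisible. Also $\psi(n,1)>0$ for each $n$, since the infinitely divisible laws form a
weakly closed set that contains no nondegenerate binomial law. Thus $n\to\infty$ along the sequence.
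We may further assume that $L^2/n\to0$. Indeed, if $L^2/n$ stays bounded away from zero along a
subsequence, then the left side tends to zero there. We may then decrease $p$ so that $L^2/n\to0$
slowly enough for the ratio still to tend to zero.

Suppose first that $\psi^*(n,p)=o((L^2/n)^{1/4})$. Let $R$ be the power of two in
$[2\sqrt n,4\sqrt n)$, and let $S$ be the vector of Section~\ref{sec:counts}. There is an infinitely
divisible $D$ with $\rho^*(S,D)=o(\sqrt{L/R})$. Put $\theta=s\sqrt{L/R}$, where $s\to0$ so slowly
that $s\ge L^{-1/2}$ and $\rho^*(S,D)=o(\theta)$. Then \eqref{eq:regime} holds and
$\eta\ge2\theta$. Let $Z$ be the average in Corollary~\ref{cor:fluctuation}. By
Lemma~\ref{lem:variance}(b) and \eqref{eq:strong},
\[
 \E\bigl|e^{-Z(D)}-e^{-1}\bigr|=o(\eta).
\]
Hence $Z(D)=1+o_\Pp(\eta)$, contrary to that corollary.

Suppose instead that $\psi(n,p)=o(u)$, where $u=(L^2/n)^{1/3}$. Let $R$ be the power of two with
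$2(n^2/L)^{1/3}\le R<4(n^2/L)^{1/3}$, so that
\[
 \sqrt{L/R}\asymp u\asymp LR/n.
\]
Choose an infinitely divisible $D$ with $\rho(S,D)=o(u)$. Put $\theta=s\sqrt{L/R}$, where $s\to0$ so
slowly that $s\ge L^{-1/2}$ and $\rho(S,D)=o(s^2u)$. Again \eqref{eq:regime} holds. Since
$\theta\asymp su$ and $\eta^2\asymp s^2u$, the distance $\rho(S,D)$ is both $o(\theta)$ and
$o(\eta^2)$. For the average $Z$ in Corollary~\ref{cor:fluctuation}, Lemma~\ref{lem:variance}(b) and
\eqref{eq:weak} now give
\[
 \E\bigl(e^{-Z(D)}-e^{-1}\bigr)^2=o(\eta^2),
\]
and we reach the same contradiction.
\end{proof}

\end{document}
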